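# Optimal Deterministic Shuffling for Stochastic Gradient Descent

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast SGD without replacement can converge when its permutations are fixed in advance, without randomness and without knowledge of the objective. Consider $K$ epochs on a smooth, strongly convex average of $N$ functions with $\gamma$-Hölder Hessians, where $\gamma=0$ means no condition on the Hessians. We show that the optimal worst-case squared error is, up to logarithms,
$$\left(\frac1{K^3}+\frac1{NK^2}\right)^{1+\gamma}+\frac1{(NK)^2}.$$
It is attained by an explicit sequence of affine permutations of a finite field, with a constant learning rate. The matching lower bound holds for all sequences of permutations and all learning rates in $[0,2/L]$, where $L$ is the smoothness constant. The best previous rates for such schemes were $K^{-2}$ in general and $K^{-3}+(NK)^{-2}$ for quadratics. The same permutations also improve the known deterministic rates for convex and for non-convex objectives. Our proofs treat SGD as a Young equation driven by an epoched bridge, following Perko (2025).

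## 1 Introduction

Consider differentiable functions $R_0,\dots,R_{N-1}:\mathbb R^d\to\mathbb R$ with $N\ge2$, and the empirical risk $\mathcal R=\frac1N\sum_iR_i$. A *shuffling scheme* is a sequence $(\pi^j)_{j<K}$ of permutations of $\{0,\dots,N-1\}$. It defines *SGD without replacement* (SGDo) by
$$\chi_{n+1}=\chi_n-h_n\nabla R_{i_n}(\chi_n),\qquad i_n=\pi^{\lfloor n/N\rfloor}(n\bmod N),\qquad 0\le n<NK.\tag{1}$$

For now, let $\mathcal R$ be strongly convex and ignore logarithmic factors. If all $\pi^j$ are equal, then (1) is the classical incremental gradient method. Its squared error is of order $K^{-2}$ (Gürbüzbalaban et al., 2019), and Safran and Shamir (2020) show that this is sharp. Random reshuffling, which draws the $\pi^j$ independently and uniformly, achieves $N^{-1}K^{-2}$ in expectation (Ahn et al., 2020; Mishchenko et al., 2020).

Rajput et al. (2022) ask for the fastest rate that a good choice of permutations can give. They propose FlipFlop, which reverses the order in every second epoch and never looks at the objective. Its deterministic version achieves $K^{-3}+(NK)^{-2}$ on quadratics. They leave open whether there are good schemes of this black-box kind for other classes of functions, and what happens for variable learning rates.

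We settle these questions for deterministic black-box schemes. That is, the permutations may depend on $N$ and $K$ only, and the guarantee has to hold for every objective, including one chosen with the permutations in hand.

Our starting point is the thesis of Perko (2025, Chapters 6 and 7), which models SGDo by a Young differential equation. The centered driver of this equation is an *epoched bridge*, a path that returns to zero at the end of every epoch. The shuffling scheme enters only through the dependence between the bridges of different epochs. The Young–Lóeve inequality exploits the return to zero, and a Hölder condition on the Hessian reduces the problem to a linear equation. There, the bridges are Brownian and the conclusions concern the continuous-time model.

We apply this point of view to the recursion (1) itself and use it to design the scheme. Normalize the bridges by $1/N$. For random data they have size $N^{-1/2}$. Worst-case data can make the bridge of any single epoch have size $1$. However, if the epochs are suitably decorrelated, then the data cannot do this in many epochs at once: the squared sizes of all $K$ bridges add up to about $1+K/N$. The iterates therefore fluctuate on the scale $K^{-1}(K^{-1}+N^{-1})^{1/2}$. We arrange for the linear effect of these fluctuations to cancel. What remains is their power $1+\gamma$, together with a discretization bias of order $(NK)^{-1}$.

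Section 3 states the results. In Sections 4 and 5 we study the bridges of our scheme and their effect on SGDo. Sections 6 to 8 contain the proofs of the theorems.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm of vectors and the operator norm of matrices and multilinear forms. A function is *$L$-smooth* if its gradient is $L$-Lipschitz. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends only on those of the constants $L,\lambda,\sigma,\rho,D,\Delta$ that occur in the assumptions. In particular, all such bounds are uniform over $N$, $K$, $d$ and $\gamma$.

A family $v=(v_i)_{i<N}$ of vectors is *centered* if $\sum_iv_i=0$. We set $\|v\|^2=\frac1N\sum_i|v_i|^2$.

If $N=2^k$, then a *dyadic interval* is a set $\{r2^l,\dots,(r+1)2^l-1\}\subseteq\{0,\dots,N-1\}$ with $0\le l\le k$. For $l\ge1$ we denote the left and right half of such an interval $I$ by $I^-$ and $I^+$.

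## 3 Main results

**Assumption (A1).** *Every $R_i$ is $L$-smooth, and $\mathcal R$ has a minimizer $\theta^*$ with $|\chi_0-\theta^*|\le D$. The vectors $g_i:=\nabla R_i(\theta^*)$ satisfy $|g_i|\le\sigma$.*

**Assumption (A2).** *The function $\mathcal R$ is $\lambda$-strongly convex. Further, $\gamma\in[0,1]$, and there are symmetric matrices $H_i$ with $|H_i|\le L$ and $H:=\frac1N\sum_iH_i\succeq\lambda 1_{d\times d}$, such that*
$$|\nabla R_i(\theta)-g_i-H_i(\theta-\theta^*)|\le\rho|\theta-\theta^*|^{1+\gamma},\qquad\theta\in\mathbb R^d.$$

If the Hessians of the $R_i$ are $\gamma$-Hölder continuous with constant $\rho$, then we can take $H_i=\nabla^2R_i(\theta^*)$. For $\gamma=0$, the condition on the $H_i$ follows from (A1) with $H_i=\lambda1_{d\times d}$ and $\rho=2L$. The $R_i$ need not be convex.

**Definition 3.1.** Let $k=\lceil\log_2N\rceil$, $q=\lceil\log_2k\rceil$ and $m=2^{q+2}\le8k$. Identify $\{0,\dots,2^k-1\}$ with the field $\mathbb F$ of order $2^k$ such that addition is the digit-wise sum $\oplus$ modulo $2$. Fix a generator $\omega$ of $\mathbb F^\times$. Given an epoch $j$, write
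$$j-K=pm+4r+e,\qquad p\in\mathbb Z,\quad0\le r<2^q,\quad0\le e<4.$$
Let $s_j\in\mathbb F$ have the binary digits
$$(s_j)_l=r\cdot l+\epsilon_e\bmod2,\quad0\le l<k,\qquad(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(0,1,1,0),$$
where $r\cdot l$ is the inner product of the binary expansions of $r$ and $l$. The *affine scheme* is given by
$$\pi^j(t)=\omega^p\,(t\oplus s_j),\qquad t=0,\dots,2^k-1,$$
where values $\ge N$ are skipped. The $m$ epochs with the same $p$ form a *block*.

Each index is computed by one field multiplication, so no permutation has to be stored. Set
$$\eta:=\frac1{K^3}+\frac1{NK^2}.$$

**Theorem 3.2.** *Assume (A1) and (A2). Let $\ell=\log(NK)$ and suppose $K\ge256(L/\lambda)^2\ell$. Then SGDo with the affine scheme and the constant learning rate $h=8\ell/(\lambda NK)$ satisfies*
$$|\chi_{NK}-\theta^*|\lesssim\ell^7\,\eta^{(1+\gamma)/2}+\frac{\ell^2}{NK}.$$

No other deterministic black-box scheme does better, apart from the logarithms.

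**Theorem 3.3.** *There is an absolute constant $c>0$ with the following property. Let $N\ge2$, $K\ge1$, $\gamma\in[0,1]$, and let $(\pi^j)_{j<K}$ be any permutations. Then there are convex functions $R_i$ and a point $\chi_0$ in dimension $d\le2\min(N,K)+4$, satisfying (A1) and (A2) with $\lambda=\frac12$, $L=20$, $\sigma=2$ and $\rho=D=1$, such that*
$$|\chi_{NK}-\theta^*|\ge c\left(\eta^{(1+\gamma)/2}+\frac1{NK}\right)$$
*for all learning rates $h_0,\dots,h_{NK-1}\in[0,2/L]$. If $\gamma>0$, then the Hessians of the $R_i$ are globally $\gamma$-Hölder continuous with constant $1$.*

The learning rates in Theorem 3.3 may change at every step and may depend on the objective. Two consequences are worth noting; both hold up to logarithms.

- For general smooth functions, a deterministic black-box scheme can match the rate $N^{-1}K^{-2}$ of random reshuffling if and only if $K$ is at least of order $N$.
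- For Lipschitz Hessians, the optimal squared error is $K^{-6}+(NK)^{-2}$.

The affine scheme also helps without strong convexity. For these two bounds we do not claim optimality.

**Theorem 3.4.** *Consider SGDo with the affine scheme.*

*(a) Assume (A1) and that every $R_i$ is convex. Then, for a suitable constant learning rate,*
$$\mathcal R\Big(\frac1K\sum_{j=1}^K\chi_{jN}\Big)-\mathcal R(\theta^*)\lesssim\log N\left(\frac1K+\frac1{N^{1/3}K^{2/3}}\right).$$

*(b) Assume that every $R_i$ is $L$-smooth, that $\mathcal R(\chi_0)-\inf\mathcal R\le\Delta$, and that $\frac1N\sum_i|\nabla R_i-\nabla\mathcal R|^2\le\sigma^2$ everywhere. Let $\varepsilon\in(0,1]$. Then there are a constant learning rate and a number of epochs*
$$K\lesssim(\log N)^{3/2}\left(\varepsilon^{-7/3}+N^{-1/2}\varepsilon^{-3}\right)$$
*such that $\frac1K\sum_{j<K}|\nabla\mathcal R(\chi_{jN})|^2\le\varepsilon^2$.*

**Comparison with existing results.** The table lists squared errors in the strongly convex case, without logarithms.

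| Scheme | Smooth | Quadratic |
|---|---|---|
| Fixed order | $K^{-2}$ | $K^{-2}$ |
| Deterministic FlipFlop | $K^{-2}$ | $K^{-3}+(NK)^{-2}$ |
| Random reshuffling, in expectation | $N^{-1}K^{-2}$ | $N^{-1}K^{-3}+(NK)^{-2}$ |
| Affine scheme | $K^{-3}+N^{-1}K^{-2}$ | $K^{-6}+(NK)^{-2}$ |

The last entry holds for all functions with Lipschitz Hessians, and its optimality refers to that class. The rates for random reshuffling are sharp for constant learning rates (Safran and Shamir, 2020; Rajput et al., 2020). Hence, on quadratics, the affine scheme is polynomially faster than random reshuffling for $N^{1/3}\ll K\ll N$. Randomized FlipFlop achieves $N^{-1}K^{-5}+(NK)^{-2}$ on quadratics, in expectation (Rajput et al., 2022).

For convex functions, the bound known for arbitrary orders is $K^{-2/3}$. Theorem 3.4 (a) replaces it by the bound that Mishchenko et al. (2020) prove for random reshuffling, up to one logarithm and for every $K$. In the non-convex case, the bound known for arbitrary orders is $\varepsilon^{-3}$ epochs, against $\varepsilon^{-2}+N^{-1/2}\varepsilon^{-3}$ for random reshuffling (Mishchenko et al., 2020; Nguyen et al., 2021).

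Mohtashami et al. (2022) and Lu et al. (2022) also control SGDo through partial sums of gradients. They choose the order using the gradients, so their methods are not black-box and Theorem 3.3 does not apply to them. Cha et al. (2023) prove the lower bound $(NK)^{-2}$ for arbitrary permutations and constant learning rates. It cannot detect the term $K^{-3}$, which is specific to deterministic black-box schemes. For recent work on random reshuffling, see Li (2026) and Liu (2026), and for block and reversal schemes, see Nguyen et al. (2026). We make no attempt to optimize the logarithms or the dependence on $L/\lambda$.

The ingredients of the affine scheme are classical. Affine maps of a finite field are pairwise independent, as in universal hashing (Carter and Wegman, 1979). The shifts combine Hadamard rows with the Prouhet–Thue–Morse pattern, and they contain the reversal used by FlipFlop.

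## 4 Properties of the epoched bridges

We may assume $N=2^k$ when proving upper bounds. Indeed, add zero functions $R_i=0$, with $H_i=0$, until there are $2^k$ functions. Steps along these functions do nothing, so the iterates at the ends of the epochs are unchanged. The risk is multiplied by a factor in $(\frac12,1]$, and so is $\lambda$, while the product $\lambda N$ is unchanged. We make this assumption in Sections 4 to 7.

Let $v$ be a centered family. Its *bridge* in epoch $j$ is
$$X^j_t(v)=\sum_{u<t}v_{\pi^j(u)},\qquad0\le t\le N.$$
It vanishes at $t=0$ and $t=N$. We measure its size by
$$b_j(v)=\frac1N\max_t|X^j_t(v)|,\qquad\mathcal E_j(v)=\frac1{N^2}\sum_{I\text{ dyadic}}\Big|\sum_{t\in I}v_{\pi^j(t)}\Big|^2.$$
Both $b_j$ and $\mathcal E_j^{1/2}$ are seminorms. For $t<N$, the set $\{0,\dots,t-1\}$ is a disjoint union of at most $k$ dyadic intervals. Thus, by the Cauchy–Schwarz inequality,
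$$b_j(v)\le\|v\|,\qquad b_j(v)^2\le k\,\mathcal E_j(v).\tag{2}$$

The next proposition says that no data can make many bridges large at once.

**Proposition 4.1.** *Let $W$ be a set of $J$ consecutive epochs of the affine scheme.*

*(a) For every centered family $v$,*
$$\sum_{j\in W}\mathcal E_j(v)\le8k^2(1+J/N)\|v\|^2.$$

*(b) If $(v^j)_{j\in W}$ are centered families and $j_0=\min W$, then*
$$\sum_{j\in W}\mathcal E_j(v^j)\le8k^2(1+J/N)\Big(\|v^{j_0}\|+\sum_{j,j+1\in W}\|v^{j+1}-v^j\|\Big)^2.$$

*Proof.* (a) The dyadic intervals of length $2^l$ are the cosets of the additive subgroup $U_l=\{0,\dots,2^l-1\}$ of $\mathbb F$. If epoch $j$ has the multiplier $a=\omega^p$, then $\pi^j$ maps them to the cosets of $aU_l$, whatever the shift. Hence,
$$\mathcal E_j(v)=\mathcal E^a(v):=\frac1{N^2}\sum_{l=0}^k\sum_{i,i'}\langle v_i,v_{i'}\rangle\,\mathbf 1\{i\oplus i'\in aU_l\}.$$
For $i\ne i'$, exactly $2^l-1$ elements $a\in\mathbb F^\times$ satisfy $i\oplus i'\in aU_l$. Since $v$ is centered, $\sum_{i\ne i'}\langle v_i,v_{i'}\rangle=-N\|v\|^2$. Therefore,
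$$\sum_{a\in\mathbb F^\times}\mathcal E^a(v)=\frac1N\sum_{l=0}^k(N-2^l)\|v\|^2\le k\|v\|^2.$$
The multipliers have period $m(N-1)$, and each of them occurs $m$ times per period. So each occurs at most $m+J/(N-1)\le8k(1+J/N)$ times in $W$. As $\mathcal E^a\ge0$, the claim follows.

(b) Write $v^j=v^{j_0}+\sum_{j_0\le j'<j}(v^{j'+1}-v^{j'})$. Apply Minkowski's inequality in $\ell^2(W)$, and then apply (a) to each summand. ∎

Given a path $w=(w_t)_{t<N}$, define the seminorm
$$[w]^2=\sum_{I\text{ dyadic},\,|I|\ge2}|w_{\min I^+}-w_{\min I}|^2.$$
The following is a discrete Young–Lóeve inequality for bridges.

**Lemma 4.2.** *For every centered family $v$ and every path $w$,*
$$\Big|\sum_{t<N}\langle v_{\pi^j(t)},w_t\rangle\Big|\le N\,\mathcal E_j(v)^{1/2}\,[w].$$
*Moreover, $[X^j(v)]\le N\mathcal E_j(v)^{1/2}$, and $[w]\le N\max_t|w_{t+1}-w_t|$.*

*Proof.* Telescoping along the dyadic intervals that contain $t$ gives
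$$w_t=w_0+\sum_{I:\,t\in I^+}(w_{\min I^+}-w_{\min I}).$$
The term $w_0$ does not contribute, because $v$ is centered. Hence the sum in question equals
$$\sum_I\Big\langle\sum_{t\in I^+}v_{\pi^j(t)},\,w_{\min I^+}-w_{\min I}\Big\rangle,$$
and the first claim follows from the Cauchy–Schwarz inequality. The second holds because the increments in $[X^j(v)]$ are the sums of $v_{\pi^j(t)}$ over the intervals $I^-$. For the third, note that $\sum_I|I^-|^2=\sum_{l=1}^kN2^{l-2}\le N^2$. ∎

Finally, we record the purpose of the shifts.

**Lemma 4.3.** *(a) If $j-K$ is even, then $\pi^{j+1}(t)=\pi^j(N-1-t)$ for all $t$.*

*(b) Fix a complete block and a polynomial $f$ of degree at most $2$. Then the sum of $f(n)$ over the $m$ steps $n$ in this block with $i_n=i$ does not depend on $i$.*

*Proof.* (a) The two epochs have the same multiplier, and their shifts differ in every digit. Complementing all digits maps $t$ to $N-1-t$.

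(b) Set $\varsigma_l(j)=(-1)^{(s_j)_l}$. On each of the groups of four epochs with the same $r$, this sign follows the pattern $\pm(1,-1,-1,1)$. Thus, summing over the epochs $j$ of the block,
$$\sum_j\varsigma_l(j)=\sum_jj\,\varsigma_l(j)=0,\qquad\sum_j\varsigma_l(j)\varsigma_{l'}(j)=4\sum_r(-1)^{r\cdot l+r\cdot l'}=m\,\mathbf 1\{l=l'\}.$$
Let $z=\omega^{-p}i$ have the digits $z_l$. In epoch $j$, the index $i$ is used at position $z\oplus s_j$, that is at step
$$n=jN+\frac{N-1}2+u_j,\qquad u_j=-\sum_{l<k}2^{l-1}(-1)^{z_l}\varsigma_l(j).$$
We obtain $\sum_ju_j=\sum_jju_j=0$ and $\sum_ju_j^2=m\sum_l4^{l-1}$. So $\sum_jn$ and $\sum_jn^2$ do not depend on $i$. ∎

## 5 SGD driven by epoched noise

Let the learning rate $h$ be constant. We write $T=Nh$ for the period and $x_j=\chi_{jN}$ for the start of epoch $j$. Define the centered family
$$v(x)=(\nabla R_i(x)-\nabla\mathcal R(x))_{i<N}.$$
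If the $R_i$ are $L$-smooth, then $\|v(x)-v(x')\|\le L|x-x'|$, because centering does not increase $\|\cdot\|$.

**Lemma 5.1.** *Suppose the $R_i$ are $L$-smooth and $LT\le\frac12$. Set $S_j=|\nabla\mathcal R(x_j)|+b_j(v(x_j))$. Then*
$$\max_{0\le t\le N}|\chi_{jN+t}-x_j|\le2TS_j,\qquad|x_{j+1}-x_j+T\nabla\mathcal R(x_j)|\le2LT^2S_j.$$

*Proof.* Denote the maximum by $\delta$. Freezing all gradients at $x_j$ gives
$$\big|\chi_{jN+t}-x_j+th\nabla\mathcal R(x_j)+hX^j_t(v(x_j))\big|\le LT\delta.$$
Hence $\delta\le TS_j+\delta/2$, which is the first claim. The second is the case $t=N$, where the bridge vanishes. ∎

Now assume (A1), and let $\theta^*=0$ without loss of generality. Then $g=v(0)$ is centered. We abbreviate
$$\beta_j=\mathcal E_j(g)^{1/2},\qquad c_j=\max_{0\le t\le N}|\chi_{jN+t}|,\qquad\Lambda^2=1+K/N.$$
By Proposition 4.1 (a) and (2),
$$\sum_{j<K}\beta_j^2\lesssim k^2\Lambda^2,\qquad\sum_{j<K}b_j(g)^2\lesssim k^3\Lambda^2.\tag{3}$$

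**Proposition 5.2.** *Assume (A1), that $\mathcal R$ is $\lambda$-strongly convex, and that $T\le\lambda/(8L^2)$. Then $|x_j|\lesssim1$ for all $j\le K$, and*
$$\sum_{j=J}^{K-1}c_j^2\lesssim Ke^{-\lambda TJ}+k^3\Lambda^2T^2,\qquad0\le J<K.$$

*Proof.* By (2), we have $S_j\le2L|x_j|+b_j(g)$. A gradient step of length $T\le1/L$ on $\mathcal R$ contracts the distance to $0$ by the factor $1-\lambda T$. Thus, Lemma 5.1 implies
$$|x_{j+1}|\le(1-\lambda T/2)|x_j|+2LT^2b_j(g),\qquad c_j\le2|x_j|+2Tb_j(g).$$
Iterating the first inequality yields
$$|x_j|\le e^{-\lambda Tj/2}D+2LT^2\sum_{j'<j}(1-\lambda T/2)^{j-1-j'}b_{j'}(g).$$
The convolution kernel on the right has total mass at most $4LT/\lambda$. The first claim follows from $b_j(g)\le\sigma$. The second follows from Young's convolution inequality and (3). ∎

## 6 Proof of the main theorem

*Proof of Theorem 3.2.* Let $\theta^*=0$. We keep the value of $\ell$ from before the padding in Section 4. For the padded problem, the assumptions give
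$$\lambda T=\frac{8\ell}K,\qquad T\le\frac\lambda{8L^2},\qquad k,m\lesssim\ell,\qquad K\ge2m,\qquad e^{-2\ell}\lesssim(NK)^{-2}.$$
Note also that $\eta=\Lambda^2/K^3\le2$.

Set $J=K-m\lfloor K/(2m)\rfloor$. Then $K/2\le J\le3K/4$, and the epochs $J,\dots,K-1$ form complete blocks. From now on, sums over $j$ range over these epochs, and sums over $n$ range over their steps. Proposition 5.2 gives
$$\sum_jc_j^2\lesssim\ell^3\Lambda^2T^2.\tag{4}$$

Write $\hat H_i=H_i-H$ and $P=1_{d\times d}-hH$. By (A2),
$$\chi_{n+1}=P\chi_n-h\big(g_{i_n}+\hat H_{i_n}\chi_n+E_n\big),\qquad|E_n|\le\rho|\chi_n|^{1+\gamma}.$$
Fix a unit vector $y$ and set $y_n=P^{NK-1-n}y$, so that $|y_n|\le1$. Variation of constants yields
$$\langle y,\chi_{NK}\rangle=\langle y,P^{N(K-J)}x_J\rangle-h\sum_n\langle y_n,g_{i_n}\rangle-h\sum_n\langle\hat H_{i_n}y_n,\chi_n\rangle-h\sum_n\langle y_n,E_n\rangle.\tag{5}$$
The first term is at most $e^{-2\ell}|x_J|\lesssim(NK)^{-2}$ in absolute value. We estimate the other three, uniformly over $y$.

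**Estimating the remainder.** By Jensen's inequality and (4),
$$h\sum_n|E_n|\le\rho TK\Big(\frac1K\sum_jc_j^2\Big)^{(1+\gamma)/2}\lesssim\ell\,(\ell^5\eta)^{(1+\gamma)/2}\le\ell^6\eta^{(1+\gamma)/2}.\tag{6}$$

**Estimating the linear term.** Let $\mu\in[\lambda,L]$ and $f_\mu(n)=(1-h\mu)^{NK-1-n}$ for real $n\le NK-1$. Then $|f_\mu'''|\le(2hL)^3$. On a block, which has $mN$ steps, $f_\mu$ therefore differs from a quadratic polynomial by $O(m^3T^3)$. By Lemma 4.3 (b), the sums of $f_\mu(n)$ over the steps of the block with $i_n=i$ agree for all $i$, up to $O(m^4T^3)$.

By the spectral theorem, the same holds in operator norm for the sums of $P^{NK-1-n}$. Since $g$ is centered, the common part cancels, and each block contributes $O(Nm^4T^3)$ to $\sum_n\langle y_n,g_{i_n}\rangle$. There are at most $K/m$ blocks. Hence,
$$h\Big|\sum_n\langle y_n,g_{i_n}\rangle\Big|\lesssim Km^3T^4\lesssim\ell^7\eta.\tag{7}$$

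**Estimating the bilinear term.** Group the epochs into the pairs from Lemma 4.3 (a). For an epoch $j$, let $n_j$ be the last step of its pair, and set $z_j=y_{n_j}$. For the steps $n$ of epoch $j$, we have $0\le\tau_n:=(n_j-n)h\le2T$ and
$$y_n=z_j-\tau_nHz_j+O(T^2).$$
Define the centered families $v^j=(\hat H_iz_j)_i$ and $\tilde v^j=(\hat H_iHz_j)_i$. Set $\alpha_j^2=\mathcal E_j(v^j)+\mathcal E_j(\tilde v^j)$. The total variation of $(z_j)_j$ is at most
$$\sum_n|y_{n+1}-y_n|\le hL\sum_{r\ge0}(1-h\lambda)^r=L/\lambda.$$
Thus, Proposition 4.1 (b) implies
$$\sum_j\alpha_j^2\lesssim\ell^2\Lambda^2.\tag{8}$$
With $n=jN+t$, epoch $j$ contributes
$$\sum_t\langle\hat H_{i_n}y_n,\chi_n\rangle=\sum_t\langle v^j_{\pi^j(t)},\chi_n\rangle-\sum_t\langle\tilde v^j_{\pi^j(t)},\tau_n\chi_n\rangle+O(NT^2c_j).\tag{9}$$
Decompose $\chi_{jN+t}=w_t-hX^j_t(g)$. Then
$$|w_{t+1}-w_t|=h|\nabla R_{i_n}(\chi_n)-g_{i_n}|\le hLc_j.$$
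By Lemma 4.2, we get $[w]\le LTc_j$ and $[\chi_{jN+\cdot}]\le T\beta_j+LTc_j$. Since $\tau_n$ changes by $h$ per step, it follows that
$$[(\tau\chi)_{jN+\cdot}]\le2T[\chi_{jN+\cdot}]+Tc_j\lesssim T^2\beta_j+Tc_j.$$
Applying Lemma 4.2 to both sums on the right of (9), we see that (9) equals
$$-h\sum_{u<t}\langle v^j_{\pi^j(t)},g_{\pi^j(u)}\rangle+O\big(NT\alpha_jc_j+NT^2\alpha_j\beta_j+NT^2c_j\big).$$
The two epochs of a pair share the family $v^j$, and their orders are reverse to each other. So their double sums add up to
$$\sum_{i\ne i'}\langle v^j_i,g_{i'}\rangle=-\sum_i\langle v^j_i,g_i\rangle=O(N).$$
Now we sum over $j$ and use the Cauchy–Schwarz inequality with (3), (4) and (8):
$$\begin{aligned}h\Big|\sum_n\langle\hat H_{i_n}y_n,\chi_n\rangle\Big|&\lesssim h^2NK+T^2\sum_j\alpha_jc_j+T^3\sum_j\alpha_j\beta_j+T^3\sum_jc_j\\&\lesssim\frac{\ell^2}{NK}+\ell^{5/2}\Lambda^2T^3+\ell^2\Lambda^2T^3+\ell^{3/2}\sqrt K\Lambda T^4\\&\lesssim\frac{\ell^2}{NK}+\ell^6\eta.\end{aligned}\tag{10}$$

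Finally, insert (6), (7) and (10) into (5), use $\eta\lesssim\eta^{(1+\gamma)/2}$, and take the supremum over $y$. ∎

## 7 Objectives without strong convexity

*Proof of Theorem 3.4.* (a) The estimate for one epoch follows Mishchenko et al. (2020). Let $LT\le\frac12$, and let $n$ range over the steps of epoch $j$. Smoothness and convexity give
$$R_{i_n}(x_{j+1})-R_{i_n}(\theta^*)\le\langle\nabla R_{i_n}(\chi_n),x_{j+1}-\theta^*\rangle+\frac L2|x_{j+1}-\chi_n|^2-\frac1{2L}|\nabla R_{i_n}(\chi_n)-g_{i_n}|^2.$$
Set $Q=\sum_n|\nabla R_{i_n}(\chi_n)-g_{i_n}|^2$. Since $g$ is centered,
$$|x_{j+1}-\chi_n|^2\le2T^2b_j(g)^2+2h^2NQ.$$
When we sum over $n$, the terms with $Q$ have the total coefficient $LT^2-1/(2L)\le0$, and the gradients add up to $(x_j-x_{j+1})/h$. Hence,
$$\mathcal R(x_{j+1})-\mathcal R(\theta^*)\le\frac{|x_j-\theta^*|^2-|x_{j+1}-\theta^*|^2}{2T}+LT^2b_j(g)^2.$$
Average over $j$, and use convexity and (3). The error is then $O\big((TK)^{-1}+k^3\Lambda^2T^2/K\big)$. The choice $T=(2Lk\Lambda^{2/3})^{-1}$ turns this into $O(k\Lambda^{2/3}/K)$, as claimed.

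(b) After the padding, the variance assumption becomes $\|v(x)\|\le\sigma+|\nabla\mathcal R(x)|$. Set
$$\tau=\min(\varepsilon^{1/3},\varepsilon\sqrt N),\qquad T=ck^{-3/2}\tau,\qquad J=\min(N,\lfloor\tau^{-4}\rfloor),$$
where $c\le\min(1,1/(2L))$ is a small constant. The implicit constants below do not depend on $c$.

Write $G_j=|\nabla\mathcal R(x_j)|$ and $B_j=b_j(v(x_j))$. By Lemma 5.1, we have $x_{j+1}=x_j-T\nabla\mathcal R(x_j)+e_j$ with $|e_j|\le2LT^2(G_j+B_j)$. By smoothness,
$$\mathcal R(x_{j+1})\le\mathcal R(x_j)-\frac T2G_j^2+\frac{|e_j|^2}{2T}.$$
Summing over $j$, we obtain
$$\sum_{j<K}G_j^2\lesssim\frac1T+T^2\sum_{j<K}(G_j^2+B_j^2).\tag{11}$$

Split the epochs into at most $1+K/J$ windows $W$ of length at most $J$. We have
$$\|v(x_{j+1})-v(x_j)\|\le L|x_{j+1}-x_j|\lesssim TG_j+T^2B_j.$$
Thus, (2) and Proposition 4.1 (b) yield
$$\sum_WB_j^2\lesssim k^3\Big(1+(1+JT^2)\sum_WG_j^2+JT^4\sum_WB_j^2\Big).$$
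Note that $k^3JT^4\le c^4$ and $k^3T^2=c^2\tau^2$. For small $c$ we can absorb the last term, and we get
$$T^2\sum_WB_j^2\lesssim c^2\tau^2+c^2\sum_WG_j^2.$$
Insert this into (11) and absorb once more. Since $\tau^2/J\le\tau^2/N+2\tau^6\le3\varepsilon^2$, we arrive at
$$\frac1K\sum_{j<K}G_j^2\lesssim\frac1{TK}+c^2\varepsilon^2.$$
Choose $c$ small, and then $K$ as a large multiple of $1/(T\varepsilon^2)$. This also accounts for the factor of at most $2$ by which the padding scales the gradient. ∎

## 8 Proof of the lower bound

In this section $N\ge2$ is arbitrary and $0\le h_n\le\frac1{10}$. The hard problem is the direct sum of two problems. The first penalizes large steps. The second converts the size of the bridges into a drift in one coordinate. The use of a nonlinearity to turn fluctuations into a bias goes back to the lower bounds of Rajput et al. (2020) and Cha et al. (2023).

If $\sum_nh_n\ge\frac1{10}$, then let $W$ be the shortest final segment of $\{0,\dots,NK-1\}$ with $\tau:=\sum_{n\in W}h_n\ge\frac1{10}$. Note that $\tau\le\frac15$. Set $Q=\sum_{n\in W}h_n^2$.

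### 8.1 A quadratic problem

Let $\zeta_i=(\cos\frac{2\pi i}N,\sin\frac{2\pi i}N)$ and define
$$R^{(1)}_i(x,w)=\tfrac12|x|^2+2(w-1)^2+w\langle\zeta_i,x\rangle,\qquad(x,w)\in\mathbb R^2\times\mathbb R.$$
The Hessians have their spectrum in $[\frac12,5]$. The average is minimal at $(0,1)$, where the gradients have norm $1$.

**Lemma 8.1.** *Start SGDo for $R^{(1)}$ at $(0,0)$, and let $e$ be the final distance to the minimizer. If $\sum_nh_n<\frac1{10}$, then $e\ge\frac15$. Otherwise, $e\ge Q/30$.*

*Proof.* Set $z=w-1$ and $u=1-w^2+|x|^2$. After a step of length $h$ along $R_i^{(1)}$, the new value of $u$ is
$$u^+=(1-4h)u+h(2|x|^2+4z^2)+h^2\big(|x+w\zeta_i|^2-(4z+\langle\zeta_i,x\rangle)^2\big).$$
The last bracket is at least $\frac12-4|x|^2-34z^2$. Since $h\le\frac1{10}$, it follows that
$$u^+\ge(1-4h)u+h^2/2.$$
Initially $u=1$, so $u$ stays non-negative. In the first case, the final value of $u$ is at least $\frac35$. In the second case it is at least $Q/10$, because $\prod_{n\in W}(1-4h_n)\ge\frac15$. It remains to note that the final value is at most $2e+e^2$. ∎

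### 8.2 A nonlinear problem

Split each epoch into two *halves* with $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ steps. Each half has at most $2N/3$ steps. Set $\nu=\frac15\min(N,K)^{-1/2}$.

**Lemma 8.2.** *There is a centered family $(g_i)$ in dimension at most $2\min(N,K)$, depending only on the permutations, with $|g_i|\le1$ and*
$$\Big|\sum_{n\in I}h_ng_{i_n}\Big|\ge\nu\sum_{n\in I}h_n$$
*for all $h_n\ge0$ and every set $I$ of steps contained in one half.*

*Proof.* Suppose $K<N$. We use one coordinate for each of the $2K$ halves $B$. Let $S_B$ be the set of indices used in $B$, and define
$$(g_i)_B=\frac1{\sqrt{2K}}\Big(\mathbf 1\{i\in S_B\}-\frac{|S_B|}N\Big).$$
This family is centered with $|g_i|\le1$. For $i\in S_B$, the coordinate $B$ is at least $1/(3\sqrt{2K})\ge\nu$.

Suppose $K\ge N$. Let $g_i$ be the $i$-th unit vector of $\mathbb R^N$ minus $(1,\dots,1)/N$. The indices $i_n$, $n\in I$, are distinct. So, for non-empty $I$,
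$$\Big|\sum_Ih_ng_{i_n}\Big|^2=\sum_Ih_n^2-\frac1N\Big(\sum_Ih_n\Big)^2\ge\Big(\frac1{|I|}-\frac1N\Big)\Big(\sum_Ih_n\Big)^2\ge\frac1{2N}\Big(\sum_Ih_n\Big)^2.\qquad∎$$

Write $\theta=(\xi,y)$, where $\xi$ lies in the same space as the $g_i$ and $y\in\mathbb R$. Define
$$\psi(r)=r\Big(\frac r{\sqrt{1+r^2}}\Big)^\gamma,\qquad\Psi(\theta)=y\,\psi(|\theta|).$$
The function $\psi$ is increasing, and $|\psi^{(p)}(r)|\le C\psi(r)r^{-p}$ for $p\le3$. Here and below, $C$ denotes absolute constants. The $p$-th derivative of $|\theta|$ has norm at most $C|\theta|^{1-p}$ in every dimension. So, for $\theta\ne0$, the chain and product rules give
$$|\nabla\Psi(\theta)|\le C|\theta|^{1+\gamma},\qquad|\nabla^2\Psi(\theta)|\le C\min(1,|\theta|)^\gamma,\qquad|\nabla^3\Psi(\theta)|\le C|\theta|^{\gamma-1}.$$
Thus $\nabla\Psi$ is Lipschitz and vanishes at $0$.

For $\gamma>0$, the Hessian of $\Psi$ is $\gamma$-Hölder continuous with an absolute constant. Indeed, if $|\theta-\theta'|\le|\theta|/2$, then we use the bound on the third derivative. Otherwise $|\theta|,|\theta'|\le3|\theta-\theta'|$, and we use the bound on the second.

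Fix an absolute constant $\delta>0$ so small that $\delta\Psi$ is $\frac12$-smooth and, for $\gamma>0$, its Hessian has Hölder constant at most $1$. Set
$$R^{(2)}_i(\theta)=\tfrac12|\theta|^2-\delta\Psi(\theta)+\langle g_i,\xi\rangle.$$
These functions are $\frac12$-strongly convex and $\frac32$-smooth, and their average is minimal at $0$. They satisfy (A2) with $H_i$ the identity and $\rho=1$.

**Lemma 8.3.** *Start SGDo for $R^{(2)}$ at $0$. Suppose $\sum_nh_n\ge\frac1{10}$ and $Q\le1/(1200K)$. Then*
$$y_{NK}\ge\frac\delta4\,r_0^{1+\gamma},\qquad r_0:=\frac\nu{4800K}.$$

*Proof.* We first bound $A:=\sum_{n\in W}h_n|\xi_n|$ from below. The gradient $\nabla_\xi\Psi$ vanishes on $\{\xi=0\}$, so $\delta|\nabla_\xi\Psi|\le|\xi|/2$. Hence,
$$|\xi_{n+1}-\xi_n+h_ng_{i_n}|\le\tfrac32h_n|\xi_n|.$$
Let $B$ be the intersection of $W$ with one half. Let $\tau_B$, $Q_B$ and $A_B$ be the parts of $\tau$, $Q$ and $A$ that come from $B$. For $s<t$ in $B$, Lemma 8.2 implies
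$$|\xi_s|+|\xi_t|+\tfrac32A_B\ge\nu\sum_{s\le u<t}h_u.$$
Multiply by $h_sh_t$ and sum over $s<t$. The left side becomes at most $\tau_BA_B+\frac34\tau_B^2A_B\le2\tau_BA_B$. The right side becomes at least
$$\nu\sum_{s<u<t}h_sh_uh_t\ge\frac\nu6(\tau_B^3-3\tau_BQ_B).$$
Thus $A_B\ge\nu(\tau_B^2-3Q_B)/12$, which also holds if $\tau_B=0$. There are at most $2K$ sets $B$, so
$$A\ge\frac\nu{12}\Big(\frac{\tau^2}{2K}-3Q\Big)\ge r_0.$$

Next, $\partial_y\Psi(\theta)\ge\psi(|\theta|)\ge\psi(|\xi|)$. Therefore,
$$y_{n+1}\ge(1-h_n)y_n+\delta h_n\psi(|\xi_n|),$$
and in particular $y_n\ge0$ for all $n$. Since $r_0\le1$, we have $\psi(r)\ge\frac12r_0^\gamma(r-r_0)$ for all $r\ge0$. Using $\prod_{n\in W}(1-h_n)\ge\frac45$, we conclude
$$y_{NK}\ge\frac45\delta\sum_{n\in W}h_n\psi(|\xi_n|)\ge\frac25\delta\,r_0^\gamma(A-\tau r_0)\ge\frac\delta4r_0^{1+\gamma}.\qquad∎$$

*Proof of Theorem 3.3.* Let $R_i$ be the sum of $R_i^{(1)}$ and $R_i^{(2)}$, acting on separate coordinates, and let $\chi_0=0$. This problem satisfies all stated assumptions, and it does not depend on the learning rates. SGDo acts on the two parts independently.

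If $\sum_nh_n<\frac1{10}$, then the error is at least $\frac15$ by Lemma 8.1, and we are done. Otherwise $Q\ge\tau^2/(NK)$, and Lemma 8.1 shows that the error is at least $1/(3000NK)$. To obtain the term involving $\eta$, we distinguish two cases.

- If $Q>1/(1200K)$, then Lemma 8.1 gives an error of at least $1/(36000K)$. This suffices, because $\eta^{(1+\gamma)/2}\le2/K$.
- If $Q\le1/(1200K)$, then we apply Lemma 8.3. This suffices, because $r_0^2$ is an absolute multiple of $K^{-2}\min(N,K)^{-1}\ge\eta/2$. ∎
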